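# A determining form for two-dimensional Rayleigh–Bénard convection from temperature alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Jolly and Titi constructed a determining form for the 2D Rayleigh–Bénard system from observations of both velocity components throughout the domain. For no-slip walls we construct one from temperature observations alone, at every Rayleigh and Prandtl number. It suffices to use $O(\mathrm{Ra}^{3/4})$ point sensors, and they may lie in an arbitrarily small open set. This proves Charney's conjecture for this system. The same conclusion holds for any single velocity component, with no-slip or stress-free walls. The main step is a Liouville theorem: a velocity perturbation that the temperature does not see forces the wall heat flux to satisfy a Hamilton–Jacobi equation, and we show that this is impossible on the attractor.

## 1. Introduction

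Let $\Omega=(\mathbb R/L\mathbb Z)\times(0,1)$, with coordinates $(x,y)$. Put $\nu=\mathrm{Pr}$ and $g=\mathrm{Pr}\,\mathrm{Ra}$. The nondimensional Rayleigh–Bénard system is
$$
u_t+u\cdot\nabla u+\nabla p=\nu\Delta u+g\theta\,\mathbf e_2,\qquad \nabla\cdot u=0,\qquad
\theta_t+u\cdot\nabla\theta=\Delta\theta+u_2. \tag{1}
$$
The temperature is $T=1-y+\theta$. All unknowns, including the pressure, are periodic in $x$. At $y=0,1$ we impose $\theta=0$ and either

* **no-slip** conditions, $u=0$, or
* **stress-free** conditions, $u_2=\partial_yu_1=0$, with $\int_\Omega u_1=0$ as in [1].

Write $z=(u,\theta)$. Let $H$ be the usual $L^2$ phase space, with norm $|\cdot|$. Let $E$ be the Hilbert space of $H^2$ elements of $H$ that satisfy the boundary conditions, with norm $\|\cdot\|$. Let $\mathcal A$ be the global attractor.

### Previous results

A determining form [9] is an ODE in a Banach space of observation histories whose steady states are the observed trajectories in $\mathcal A$. The main theorem of Cao, Jolly and Titi [1], which builds on [5], gives one for (1). It uses an interpolant of both velocity components over all of $\Omega$ and is defined on a ball. The required resolution depends on the radius of that ball and on $H^2$ bounds for $\mathcal A$. For stress-free walls, Farhat, Lunasin and Titi [6] showed that horizontal velocity data over all of $\Omega$ suffice for data assimilation.

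The assertion that temperature data determine the whole state is known as Charney's conjecture [2]. It has been proved for models without inertia, in which the velocity is an instantaneous function of the temperature: porous media [7], the planetary geostrophic model [8], and infinite Prandtl number [4]. The finite Prandtl number estimates in [4] assume $\mathrm{Pr}\gtrsim\mathrm{Ra}$. To my knowledge, the conjecture has remained open for (1) with general parameters. Fossella et al. [12] recently gave numerical evidence for it in a doubly periodic model, and report that temperature nudging fails in chaotic regimes.

Generic functionals [17] and generic nodes [13, 18] are known to be determining when they have access to the full state. For the Navier–Stokes equations, pressure functionals are determining when supplemented by one wall vorticity measurement [16].

### The new result

For $\mathbf x_1,\dots,\mathbf x_N\in\Omega$, consider the following observation operators on $E$.

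* **(a) Temperature only.** The walls are no-slip, and $Oz=(\theta(\mathbf x_j))_{j\le N}$.
* **(b) One velocity component.** The walls are of either type, $e\in\mathbb R^2\setminus\{0\}$ is arbitrary, and $Oz=(e\cdot u(\mathbf x_j))_{j\le N}$.
* **(c) Temperature and one wall velocity.** The walls are stress-free, $x_0$ is arbitrary, and $Oz=\big((\theta(\mathbf x_j))_{j\le N},\,u_1(x_0,0)\big)$.

Let $Y$ be the range of $O$, and let $X=C_b(\mathbb R;Y)$ with the supremum norm. Fix a steady state $z^*$ of (1), for instance $z^*=0$.

**Theorem 1.** *Let $\mathrm{Pr},\mathrm{Ra},L>0$ be arbitrary. There is an integer*
$$N_0\le C(\mathrm{Pr},L)\,(1+\mathrm{Ra})^{3/4}$$
*with the following property. In each of the cases (a), (b), (c), for every $N\ge N_0$ and all $(\mathbf x_1,\dots,\mathbf x_N)$ in an open subset of $\Omega^N$ of full measure:*

1. *There is a globally Lipschitz map $W:X\to C_b(\mathbb R;E)$ such that $W(Oz)=z$ for every complete trajectory $z$ in $\mathcal A$. It commutes with time translations, and $W(f)(t)$ depends only on $f|_{(-\infty,t]}$.*
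2. *The vector field of the determining form*
$$\frac{df}{ds}=-\|f-OW(f)\|_X^2\,(f-Oz^*) \tag{2}$$
*is Lipschitz on every ball of $X$. Every ball centred at $Oz^*$ is forward invariant. For every initial value in $X$, the solution exists for all $s\ge0$ and converges to a steady state.*
3. *The steady states of (2) in $X$ are exactly the functions $Oz$, where $z=(u,\theta)$ is a complete trajectory in $\mathcal A$. This trajectory is unique.*
4. *If any two solutions of (1) satisfy $O(z^1-z^2)(t)\to0$ as $t\to\infty$, then $\|z^1(t)-z^2(t)\|\to0$. Moreover, the least-squares scheme of Section 6 recovers a solution from its observations at an exponential rate.*

*Conclusions 1–4 also hold if the nodal values are replaced by $I_h\theta$ in (a) and (c), or by $I_h(e\cdot u)$ in (b), for all small $h$. Here $I_h$ is any family of finite-rank operators with $\|\phi-I_h\phi\|_{L^2}\le Ch\|\phi\|_{H^2}$. They hold as well for the velocity interpolants used in [1].*

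Since the admissible configurations have full measure, all the $\mathbf x_j$ can be placed in any prescribed nonempty open set. Some condition on them is needed. If they all lie on one vertical line, a solution and its mirror image give the same temperature readings.

Theorem 1 improves [1] in three ways. It needs no velocity data for no-slip walls, and only one scalar velocity signal for stress-free walls. The interior sensors can be localized, with a sublinear bound on their number. Finally, a fixed set of sensors gives a determining form on all of $X$.

There are limitations. Our $W$ is not defined by nudging. Its Lipschitz constant, the exponential rate and the threshold for $h$ come from compactness and are not explicit. I do not know whether the velocity sensor in (c) can be removed.

## 2. Preliminaries

Write (1) as $z'+Az+B(z,z)=Mz$. Here $A$ is the positive Stokes–Laplace operator with $D(A)=E$, $B$ is the advection term, and $M$ is the bounded linear coupling.

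Given solutions $z^1,z^2$, a bar denotes their average. Consider the linear equation $\delta'=\mathcal L(\bar z)\delta$ for $\delta=(v,\eta)$, given by
$$
v_t+\bar u\cdot\nabla v+v\cdot\nabla\bar u+\nabla q=\nu\Delta v+g\eta\,\mathbf e_2,\quad \nabla\cdot v=0,\qquad
\eta_t+\bar u\cdot\nabla\eta+v\cdot\nabla\bar T=\Delta\eta, \tag{3}
$$
with the same boundary conditions. The difference $z^2-z^1$ solves (3). We call the equations for $(z^1,z^2,\delta)$ the *triple system*.

We use the following standard consequences of two-dimensional energy estimates, parabolic smoothing and the maximum principle; see [11, 15, 22], and [1] for the stress-free setting.

**(P1)** Equation (1) generates a semiflow $U(t)$ on $H$ and on $E$. The forward orbit of a bounded subset of $E$ is bounded in $E$ and is attracted in $E$ to $\mathcal A$. The attractor is the union of all bounded complete trajectories. It is compact in every Sobolev space $H^k$, and $0\le T\le1$ on it.

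**(P2)** Let $0<t_1<t_2$. The solution map of (1) is Lipschitz from bounded subsets of $E$ to $C([0,t_2];E)$. The triple system generates a semiflow $\mathbf U(t)$ of $C^1$ maps on $\mathbf H=H\times H\times H$. Its solution map is Lipschitz from bounded subsets of $\mathbf H$ to $C^1([t_1,t_2];H^k)$ for every $k$.

Stream functions are normalized to vanish at $y=0$. We write $\bar u=(\varphi_y,-\varphi_x)$ and $v=(\psi_y,-\psi_x)$.

**Lemma 2.** *A solution of the triple system on $\mathbb R$ is analytic in $t$ with values in $E\times E\times E$. It is jointly real analytic in $(x,y,t)$ for $0\le y<1$.*

*Proof.* We use a classical device from Navier–Stokes theory (cf. [14]). The nonlinearity is a continuous polynomial map from $D(A^{3/4})$ to $H$ in each component. Hence, near each time, the solution extends holomorphically to complex times $t+it'$, with values in $D(A^{3/4})$ [15, §3.4]. The equation and elliptic regularity then give holomorphy with values in $E$, and successively in every $H^k$.

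The three stream functions and three temperatures are therefore smooth in $(x,y,t,t')$ and are annihilated by $\partial_t^2+\partial_{t'}^2$. In the vorticity and temperature equations we may thus replace the leading operators $\Delta^2$ and $\Delta$ by $\mathcal D^2$ and $\mathcal D$, where $\mathcal D$ is the Laplacian in all four variables. The real and imaginary parts solve a strongly elliptic system with diagonal principal part and polynomial lower-order terms.

By Morrey's theorem [19], smooth solutions of such a system are analytic in the interior, and up to a flat boundary on which their Dirichlet data vanish. This covers the no-slip case. In the stress-free case, odd reflection of the stream functions and temperatures makes $y=0$ an interior line. ∎

The next notion treats differences of trajectories and tangent vectors together.

**Definition.** A *secant* is a solution $(z^1,z^2,\delta)$ of the triple system on $\mathbb R$ such that
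$$z^1(t),z^2(t)\in\mathcal A,\qquad \sup_{t\le0}\|\delta(t)\|<\infty,\qquad z^2-z^1=\varepsilon\delta$$
for some constant $\varepsilon$, possibly zero. It is *nontrivial* if $\delta\not\equiv0$. A bounded linear operator $O$ from $E$ to a Hilbert space is *detecting* if no nontrivial secant has $O\delta(t)=0$ for all $t\le0$. By Lemma 2, one may equivalently say "for all $t$".

Time translates of secants are secants. For a nontrivial secant, forward uniqueness gives $\sup_{t\le-n}\|\delta(t)\|>0$. So we can choose $t_n\le-n$ with
$$0<\sup_{t\le t_n}\|\delta(t)\|\le2\|\delta(t_n)\|.$$
Translating by $t_n$ and dividing $\delta$ by $\|\delta(t_n)\|$ gives its *normalized past translates*.

**Lemma 3.** *Let $(z_n^1,z_n^2,\delta_n)$ solve the triple system on $[-\tau_n,\infty)$, where $\tau_n\to\infty$. Suppose that the $z_n^i$ are uniformly bounded in $E$, that $z^2_n-z^1_n=\varepsilon_n\delta_n$, that $\|\delta_n(0)\|=1$, and that $\|\delta_n(t)\|\le C$ for $t\le0$. Then a subsequence converges in $C_{\rm loc}(\mathbb R;H^k)$, for every $k$, to a nontrivial secant.*

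*Consequently, the detecting operators form an open set in the operator norm.*

*Proof.* The numbers $|\varepsilon_n|=\|z_n^2(0)-z_n^1(0)\|$ are bounded. A convergent subsequence exists by (P2) and the Arzelà–Ascoli theorem. The limits $z^i$ are bounded complete trajectories, so they lie in $\mathcal A$. Also $\|\delta(0)\|=1$.

Now suppose that $O_n\to O$ and no $O_n$ is detecting. For each $n$, take a normalized past translate of a nontrivial secant annihilated by $O_n$. A limit of these is a nontrivial secant annihilated by $O$. ∎

## 3. An algebraic lemma

This lemma will control the instants at which the wall heat flux is independent of $x$. Put
$$\sigma=1-2\nu.$$
Give $y$ weight $1$ and $t$ weight $2$. Homogeneity below refers to these weights.

**Lemma 4.** *Let $V,\Sigma,\Phi$ be real polynomials in $(y,t)$, with $V$ and $\Sigma$ nonzero and homogeneous. Suppose that $V=\Sigma=\Phi=\Phi_y=0$ at $y=0$, and that*
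$$V_t=\nu V_{yy},\qquad \Sigma_t-\Sigma_{yy}=\Phi,\qquad(\partial_t-\nu\partial_y^2)\Phi_{yy}=0, \tag{4}$$
$$(\partial_t-\nu\partial_y^2)(V\Sigma)_{yy}+V\Phi_{yy}-V_{yy}\Phi=0. \tag{5}$$
*Then $\Sigma_y(0,t)$ is a nonzero multiple of $t^k$ for some $k\ge0$. If $\sigma\ne0$, then $k$ is even.*

*Proof.* **Step 1: reduction.** The function $\alpha(t)=V_y(0,t)$ is nonzero, since otherwise the heat equation would give $V=0$. So $\alpha$ is a multiple of $t^m$ for some $m\ge0$, the weight of $V$ is $d=2m+1$, and
$$V=\alpha y+\frac{\alpha'}{6\nu}y^3+\cdots.$$

Put $Z=\Sigma_y\neq0$. Then $\Phi_y=Z_t-Z_{yy}$. At $y=0$ we have $Z_y=0$ and $Z_{yy}=Z_t$. By (4),
$$(\partial_t-\nu\partial_y^2)(V\Sigma)=V\big((1-\nu)Z_y+\Phi\big)-2\nu V_yZ .$$
Also $V\Phi_{yy}-V_{yy}\Phi=(V\Phi_y-V_y\Phi)_y$. Integrating (5) once in $y$ therefore gives
$$
V\big(2Z_t-(1+\nu)Z_{yy}\big)+(1-3\nu)V_yZ_y-2\nu V_{yy}Z=0. \tag{6}
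$$
There is no constant of integration, because the left side vanishes at $y=0$.

Suppose that $Z(0,t)\equiv0$. Then $Z=\beta(t)y^r+O(y^{r+1})$ with $\beta\not\equiv0$ and $r\ge2$. The coefficient of $y^{r-1}$ in (6) is
$$-\alpha\beta r\,[(1+\nu)(r-1)-1+3\nu],$$
which is nonzero. This contradiction shows that $Z_0(t)=Z(0,t)$ is a nonzero multiple of some $t^k$. Thus $Z$ has weight $\ell=2k$.

The coefficient of $y$ in (6) now gives $\sigma\alpha Z_0'=\alpha'Z_0$, that is,
$$\sigma k=m.$$

Assume from now on that $\sigma\neq0$ and $k$ is odd. Since $\sigma<1$, we have $1\le m<k$. Hence
$$
0<\nu<\tfrac12,\qquad d=\sigma\ell+1\le\ell-1,\qquad\nu\ell=k-m\ge1,\qquad \ell=6\ \text{ or }\ \ell\ge10. \tag{7}
$$

**Step 2: expansion at $t=0$.** Normalize $V=y^d+\nu d(d-1)ty^{d-2}+O(t^2)$. We have $Z(y,0)\not\equiv0$. Indeed, a lowest term $t^iZ_i(y)$ with $i\ge1$ would leave $2iy^dZ_i$ as the coefficient of $t^{i-1}$ in (6). So we may normalize
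$$Z=\sum_{i}\mu_i\frac{t^i}{i!}\,\partial_y^{2i}y^\ell,\qquad\mu_0=1.$$

By (4), $(\partial_t-\nu\partial_y^2)(\partial_t-\partial_y^2)Z_y=0$. Since $\ell\ge6$, this gives $\mu_2-(1+\nu)\mu_1+\nu\mu_0=0$. Thus $\mu_i=c_1+c_2\nu^i$ for $i=0,1,2$, with $c_1+c_2=1$. Equivalently,
$$Z=c_1Z^{(1)}+c_2Z^{(\nu)}+O(t^3),\qquad Z^{(\lambda)}=e^{\lambda t\partial_y^2}y^\ell .$$

Define
$$Q_\lambda(d,\ell)=(2\lambda-1-\nu)\ell(\ell-1)+(1-3\nu)d\ell-2\nu d(d-1).$$
With $Z^{(\lambda)}$ in place of $Z$, the left side of (6) at $y=1$ equals
$$
Q_\lambda(d,\ell)+t\big[\nu d(d-1)Q_\lambda(d-2,\ell)+\lambda\ell(\ell-1)Q_\lambda(d,\ell-2)\big]+O(t^2).
$$

Put $\rho=(1-4\nu)d/(\ell-1)$, so that $|\rho|<1$ by (7). Using $d-1=\sigma\ell$, we find
$$Q_1(d,\ell)=(1-\nu)\ell(\ell-1)(\rho+1),\qquad Q_\nu(d,\ell)=(1-\nu)\ell(\ell-1)(\rho-1).$$
The coefficient of $t^0$ in (6) therefore gives
$$c_1=\frac{1-\rho}2>0,\qquad c_2=\frac{1+\rho}2>0.$$

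Next, with $\kappa=(1-7\nu+8\nu^2)\ell+2\nu$,
$$
\begin{aligned}
Q_\lambda(d-2,\ell)&=Q_\lambda(d,\ell)-2\kappa,\\
Q_\lambda(d,\ell-2)&=Q_\lambda(d,\ell)-2(2\lambda-1-\nu)(2\ell-3)-2(1-3\nu)d .
\end{aligned}
$$
The coefficient of $t^1$ in (6), divided by $2\ell(\ell-1)$, now gives
$$
(1-\nu)^2\ell(\ell-1)c_1c_2=(1-\nu)(2\ell-3)(c_1-\nu c_2)+(1-3\nu)d\,(c_1+\nu c_2)+\frac{\nu\sigma d\kappa}{\ell-1}. \tag{8}
$$

**Step 3: (8) is impossible.** For $\ell=6$ there are two cases, and (8) fails in both:

| $m$ | $\nu$ | $d$ | $c_1$ | $c_2$ | left side | right side |
|---|---|---|---|---|---|---|
| 1 | 1/3 | 3 | 3/5 | 2/5 | 16/5 | 8/3 |
| 2 | 1/6 | 5 | 1/3 | 2/3 | 125/27 | 77/27 |

Let $\ell\ge10$. Since $2\nu d=(k-m)(2m+1)/k\ge1$, we have
$$(\ell-1)c_1=\nu\ell-1+2\nu d\ge\nu\ell.$$
So $c_1>\nu$ and $c_1+\nu c_2<2c_1$. Moreover,
$$\kappa=\ell-(7-8\nu)\nu\ell+2\nu<\ell-1.$$
If $\nu\ge\frac14$, then $\kappa<0$, because $1-7\nu+8\nu^2\le-\frac14$ on $[\frac14,\frac12]$. Dividing (8) by $c_1(\ell-1)$ therefore yields
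$$
(1-\nu)^2\ell c_2<2(1-\nu)+2(1-3\nu)_++\sigma\mathbf 1_{\{\nu<1/4\}}. \tag{9}
$$

If $\nu<\frac14$, the right side is $5\sigma\le5(1-\nu)^2$. But $c_2>\frac12$, so $\ell c_2>5$. This contradicts (9).

If $\nu\ge\frac14$, the right side is $\max\{4\sigma,2(1-\nu)\}\le4(1-\nu)^2$. On the other hand,
$$-\rho=\frac{(\ell+2-2d)d}{\ell(\ell-1)}\le\frac{(\ell+2)^2}{8\ell(\ell-1)}\le\frac15 .$$
Hence $c_2\ge\frac25$ and $\ell c_2\ge4$, again contradicting (9). ∎

## 4. The Liouville theorem

**Theorem 5.** *A secant, with $\delta=(v,\eta)$, is trivial under each of the following hypotheses.*

* *(a) The walls are no-slip and $\eta\equiv0$.*
* *(b) $e\cdot v\equiv0$ for some $e\neq0$.*
* *(c) The walls are stress-free, $\eta\equiv0$, and $v_1(x_0,0,t)=0$ for all $t$.*

### Proof of (b)

If $e$ is not vertical, then $\psi$ is constant along a family of parallel lines that cross $y=0$. So $v=0$.

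If $e$ is vertical, then $v=(v_1(y,t),0)$. The horizontal mean of $\bar u_2$ is zero, so averaging (3) in $x$ gives $\partial_tv_1=\nu\partial_y^2v_1$. The boundary conditions are Dirichlet, or Neumann with zero mean. In either case the heat semigroup decays exponentially, and a solution bounded for $t\le0$ vanishes.

Once $v=0$, we have $\nabla q=g\eta\,\mathbf e_2$, so $\eta=\eta(y,t)$. Averaging gives $\eta_t=\eta_{yy}$ with Dirichlet conditions, and hence $\eta=0$.

### Proof of (a) and (c)

Suppose the secant is nontrivial. Since $\theta^2-\theta^1=\varepsilon\eta=0$, the two temperatures coincide. Put $S=1-T$ and $\{f,h\}=f_yh_x-f_xh_y$. Averaging the equations for $z^1$ and $z^2$, and using (3), we get
$$S_t+\{\varphi,S\}=\Delta S, \tag{10}$$
$$\Delta\varphi_t+\{\varphi,\Delta\varphi\}+\tfrac{\varepsilon^2}4\{\psi,\Delta\psi\}=\nu\Delta^2\varphi+gS_x, \tag{11}$$
$$\Delta\psi_t+\{\varphi,\Delta\psi\}+\{\psi,\Delta\varphi\}=\nu\Delta^2\psi, \tag{12}$$
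$$\{\psi,S\}=0. \tag{13}$$

**Step 1: structure at the wall.** We have $S\ge0$, with $S=0$ at $y=0$ and $S=1$ at $y=1$. The strong maximum principle and Hopf's lemma show that the wall heat flux
$$J(x,t)=S_y(x,0,t)$$
is positive. By compactness of $\mathcal A$ in $C^1$, it is bounded away from zero.

Thus $(x,S)$ are coordinates near the wall, and (13) says that $\psi$ is independent of $x$ in these coordinates. So $\psi=F(S,t)$ near the wall, with $F$ analytic and $F(0,t)=0$.

On the wall, $v_1=F_S(0,t)J$. In both (a) and (c) this forces $F_S(0,t)=0$. Hence $v=0$ on the whole wall, and
$$F=a(t)S^2+b(t)S^3+c(t)S^4+\cdots.$$
Equation (10) gives $S_{yy}=0$ at $y=0$. Therefore $\psi_{yy}=2aJ^2$ and $\psi_{yyy}=6bJ^3$ there. The horizontal momentum equation in (3) reduces on the wall to $q_x=6\nu bJ^3$. Since $q$ is periodic, $b\equiv0$.

Suppose that $a\equiv0$, so that $\psi=O(y^4)$. If $\psi=O(y^r)$ with $r\ge4$, every term of (12) other than $\nu\psi_{yyyy}$ is $O(y^{r-3})$. Hence $\psi=O(y^{r+1})$. By induction and Lemma 2, $\psi\equiv0$, contrary to nontriviality.

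In case (c), the boundary condition $\psi_{yy}=0$ forces $a\equiv0$. This proves (c). From now on the walls are no-slip and $a\not\equiv0$.

**Step 2: a Hamilton–Jacobi equation.** Now $\varphi=O(y^2)$, so (10) gives
$$S=Jy+\tfrac16(J_t-J_{xx})y^3+O(y^4).$$
It follows that
$$\psi=aJ^2y^2+\big(\tfrac13aJ(J_t-J_{xx})+cJ^4\big)y^4+O(y^5).$$
Both brackets in (12) vanish at $y=0$. Thus
$$2(aJ^2)_t=\nu\big[8aJ(J_t-J_{xx})+24cJ^4+4a(J^2)_{xx}\big].$$
The terms containing $J_{xx}$ cancel. For the bounded positive function $w=J^{-2}$ we obtain
$$
\sigma a\,w_t+\nu a\,\frac{w_x^2}{w}=a'w-12\nu c. \tag{14}
$$

**Step 3: instants of uniform heat flux.**

*Claim.* If $J(\cdot,t_0)$ is constant, then for some finite $k$,
$$J_x=(t-t_0)^kj(x)+O(|t-t_0|^{k+1}),\qquad j\not\equiv0.$$
If $\sigma\ne0$, then $k$ is even.

To prove this, take $t_0=0$ and write $J(\cdot,0)=J_0$. Expand functions in Taylor series in $(y,t)$, with coefficients depending on $x$. Define the *order* of a function as the least weight of a monomial whose coefficient is not identically zero. Differentiation in $x$ does not lower the order.

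Since $S=J_0y+(\text{order}\ge2)$ and $\psi=F(S,t)\not\equiv0$, the leading homogeneous part $\Psi$ of $\psi$ is independent of $x$. Put $V=\Psi_y\ne0$, and let $d$ be its weight. The terms of weight $d-3$ in (12) give $(V_t-\nu V_{yy})_y=0$. By Step 1, $V=V_{yy}=0$ at $y=0$. Hence $V_t=\nu V_{yy}$.

We have $S_x\not\equiv0$. Otherwise $v_2=-\psi_x$ would vanish near the wall, hence everywhere, and (b) would apply. By analyticity, $S_x$ has a finite order $P$. Denote its leading part by $J_0\Sigma$.

Differentiating (10) in $x$ gives
$$\varphi_{xx}S_y=(\partial_t-\partial_y^2)S_x+(\text{order}\ge P).$$
So $\varphi_{xx}$ has order at least $P-2$. The same holds for $\varphi_x$, because it has zero horizontal mean. Let $\Phi$ be the part of $\varphi_{xx}$ of weight $P-2$, which may be zero. Then $\Sigma_t-\Sigma_{yy}=\Phi$. The boundary conditions give $\Sigma=\Phi=\Phi_y=0$ at $y=0$.

By (13), $\psi_x=\psi_yS_x/S_y$ has order $d+P$ and leading part $V\Sigma$.

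In (11), the two brackets and $gS_x$ have order at least $P-3$. Differentiate (11) twice in $x$ and take the terms of weight $P-6$. This gives $(\partial_t-\nu\partial_y^2)\Phi_{yy}=0$.

Finally, differentiate (12) once in $x$ and take the terms of weight $d+P-4$. The linear terms give $(\partial_t-\nu\partial_y^2)(V\Sigma)_{yy}$. The terms $\psi_y\Delta\varphi_{xx}$ and $-\varphi_{xx}\Delta\psi_y$ give $V\Phi_{yy}-V_{yy}\Phi$. Every other bracket term contains $\psi_x$ or one of its derivatives, with at most three $y$-derivatives, and so has order at least $d+P-3$. This proves (5).

Fix an $x$ at which $\Sigma\ne0$ and apply Lemma 4. It gives $P-1=2k$, with $k$ even if $\sigma\neq0$, and shows that the leading term of $J_x$ is $J_0\Sigma_y|_{y=0}\not\equiv0$. The claim follows.

In particular:
$$
\text{every nontrivial no-slip secant with }\eta\equiv0\text{ has }J_x\not\equiv0. \tag{15}
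$$

**Step 4: a monotone quantity.** Let $w_+(t)$ and $w_-(t)$ be the maximum and minimum of $w(\cdot,t)$, and put $R=w_+-w_-$. The zeros of $R$ are those of the analytic function $\int_0^L w_x^2\,dx$, which is not identically zero by (15). So the zeros of $aR$ form a discrete subset of $\mathbb R$.

Suppose first that $\sigma=0$, and choose a time at which $aR\ne0$. Evaluating (14) at a maximum and at a minimum of $w$ gives $a'w_\pm=12\nu c$. Hence $a'=c=0$ at that time. Then (14) gives $w_x=0$, contradicting $R\neq0$.

Now let $\sigma\neq0$. The functions $w_\pm$ are locally Lipschitz. Where they are differentiable, their derivatives equal $w_t$ at the corresponding extremal points. So, almost everywhere,
$$\sigma a\,w_\pm'=a'w_\pm-12\nu c.$$
Where $aR\ne0$, define $\Pi=(w-w_-)/R$, which takes values in $[0,1]$. Combining the last identity with (14) eliminates both $a$ and $c$:
$$\sigma\Pi_t=-\frac{\nu w_x^2}{wR}.$$
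Since $R^2\le L\int_0^Lw_x^2\,dx$, it follows that
$$
\frac d{dt}\,\sigma\!\int_0^L\Pi\,dx\le-\frac{\nu}{L\sup w}\,R. \tag{16}
$$

The function $\Pi$ extends continuously to all times. This is clear where $R>0$. At a zero $t_0$ of $R$, Step 3 gives
$$w(x,t)-w(0,t)=(t-t_0)^k\,\tilde w(x,t),$$
where $k$ is even, $\tilde w$ is analytic, and $\tilde w(\cdot,t_0)$ is nonconstant. On both sides of $t_0$ we therefore have
$$\Pi=\frac{\tilde w-\min_x\tilde w}{\max_x\tilde w-\min_x\tilde w},$$
which is continuous at $t_0$.

We may thus integrate (16) over the whole line. Since $0\le\Pi\le1$,
$$\int_{\mathbb R}R(t)\,dt<\infty. \tag{17}$$

**Step 5: conclusion.** Take normalized past translates at times $t_n\to-\infty$. By Lemma 3, a subsequence converges to a nontrivial secant with $\eta\equiv0$. The function $R$ of this limit is the locally uniform limit of $R(t_n+\cdot)$, and so vanishes identically by (17). This contradicts (15). ∎

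## 5. Finitely many sensors are detecting

Theorem 5 says that the operators $z\mapsto\theta$, $z\mapsto e\cdot u$ and $z\mapsto(\theta,u_1(x_0,0))$, with values in $L^2$ or $L^2\times\mathbb R$, are detecting in the respective cases. Hence so is $z\mapsto u$. Their interpolants converge to them in operator norm as $h\to0$. By Lemma 3, the interpolant observations in Theorem 1 are detecting for small $h$.

For point sensors we need a dimension bound. Let $K_r\subset\mathbf H$ be the set of values at $t=0$ of complete solutions of the triple system with $z^i(t)\in\mathcal A$ and $\sup_{t\le0}|\delta(t)|\le r$. Put $K=\bigcup_{r\in\mathbb N}K_r$. Every value of every secant lies in $K$.

**Lemma 6.** *The Hausdorff dimension of $K$ is at most an integer $n\le C(\mathrm{Pr},L)(1+\mathrm{Ra})^{3/4}$.*

*Proof.* We use three standard tools.

* *The Douady–Oesterlé theorem* [3]. Let $f$ be a $C^1$ map of a Hilbert space with compact derivatives, and let $K'$ be compact with $K'\subset f(K')$. If $Df$ contracts $n$-dimensional volumes uniformly on $K'$, then $\dim_HK'\le n$. See also [22, Ch. V, §3]; the covering proof there uses only this inclusion.
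* *The trace formula* [22, Ch. V]. Under a linear evolution $\xi'=\mathbf L(t)\xi$, the logarithmic growth rate of $n$-dimensional volumes is at most the supremum of $\sum_{j\le n}(\mathbf L(t)\phi_j,\phi_j)$ over orthonormal families.
* *The Lieb–Thirring inequality* [22, Appendix]. For an $L^2$-orthonormal family of vector functions $\phi_j\in H^1(\Omega)$, the density $\varrho(\mathbf x)=\sum_j|\phi_j(\mathbf x)|^2$ satisfies $\int\varrho^2\le C\sum_j\|\phi_j\|_{H^1}^2$.

Write $\|\cdot\|_2$ for the $L^2$ norm.

*Dissipation.* We first reprove a classical bound by a boundary layer argument (cf. [21]). Let $h=(1+\mathrm{Ra})^{-1/2}$. Define $\chi(y)$ by $\chi(0)=0$ and $\chi'=1-h^{-1}\mathbf 1_{(0,h)}$, so that $\chi(1)=0$. On $\mathcal A$, test the equation for $T$ with $\chi$ and use $0\le T\le1$:
$$
\int u_2T-\frac d{dt}\int\chi T=\frac1h\int_{y<h}u_2T+\int\chi'T_y\le(hL)^{1/2}\|\nabla u\|_2+\frac Lh .
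$$
The energy identity is $\frac1{2\nu}\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2=\mathrm{Ra}\int u_2T$. Young's inequality then gives, uniformly on $\mathcal A$,
$$
\int_0^t\|\nabla u\|_2^2\le3L(1+\mathrm{Ra})^{3/2}\,t+C, \tag{18}
$$
with $C$ independent of $t$.

*Trace estimate.* Give $H$ the equivalent norm $|(v,\eta)|^2=\|v\|_2^2+\gamma\|\eta\|_2^2$, where $\gamma=g^{2/3}$. Put $\mu=\min\{\nu,\frac12\}$. For $\phi=(v,\eta)$ and $0\le\bar T\le1$,
$$
\begin{aligned}
(\mathcal L(\bar z)\phi,\phi)&=-\nu\|\nabla v\|_2^2-\gamma\|\nabla\eta\|_2^2-\int(v\cdot\nabla\bar u)\cdot v+g\int\eta v_2+\gamma\int\bar T\,v\cdot\nabla\eta\\
&\le-\mu\big(\|\nabla v\|_2^2+\gamma\|\nabla\eta\|_2^2\big)+\int|\nabla\bar u|\,|v|^2+\gamma|\phi|^2 .
\end{aligned}
$$

Along $\mathcal A\times\mathcal A\times\{0\}$, the linearization of the triple system is
$$\mathbf L=\operatorname{diag}\big(\mathcal L(z^1),\mathcal L(z^2),\mathcal L(\bar z)\big).$$
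Multiplying temperature components by $\sqrt\gamma$ identifies $\mathbf H$ isometrically with a subspace of $L^2(\Omega;\mathbb R^9)$. For an orthonormal family $\phi_1,\dots,\phi_n$ in the domain of $\mathbf L$, put $D=\sum_j\|\nabla\phi_j\|_2^2$. The Cauchy–Schwarz, Lieb–Thirring and Poincaré inequalities give
$$n^2/L\le\int\varrho^2\le c_LD,$$
where $c_L$ depends only on $L$. Therefore
$$
\begin{aligned}
\sum_j(\mathbf L\phi_j,\phi_j)&\le-\mu D+(c_LD)^{1/2}\big(\|\nabla u^1\|_2+\|\nabla u^2\|_2\big)+\gamma n\\
&\le-\frac{\mu n^2}{2c_LL}+\frac{c_L}\mu\big(\|\nabla u^1\|_2^2+\|\nabla u^2\|_2^2\big)+\gamma n .
\end{aligned}
$$
By (18), the long-time average of the last line is uniformly negative for some $n\le C(\mathrm{Pr},L)(1+\mathrm{Ra})^{3/4}$. So, for a large fixed $t$, the derivative $D\mathbf U(t)$ multiplies $n$-dimensional volumes by at most $\frac12$ at every point of $\mathcal A\times\mathcal A\times\{0\}$.

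*Conclusion.* By continuity of $D\mathbf U(t)$ and compactness of $\mathcal A$, this factor is at most $\frac34$ on $K_r$ when $r$ is small. The set $K_r$ and the derivatives are compact by (P2). Shifting solutions backward shows that $K_r\subset\mathbf U(t)K_r$. Hence $\dim_HK_r\le n$ for small $r$.

The sets $K_r$ are images of one another under linear rescaling of $\delta$. So they all have the same dimension, and $\dim_HK\le n$. ∎

**Proposition 7.** *Let $N\ge N_0:=n+1$. In each of the cases (a), (b), (c), the operator $O$ is detecting for an open set of full measure in $\Omega^N$.*

*Proof.* Point evaluation on $H^2$ depends continuously on the point in operator norm. So openness follows from Lemma 3. For the measure statement we adapt the argument of [13, 18].

For $\xi\in K$, let $h_\xi$ be the observed scalar field, $\eta$ or $e\cdot v$, in the third component of $\mathbf U(1)\xi$. It is analytic in $\Omega$. By (P2), the map $\xi\mapsto h_\xi$ is locally Lipschitz into every $C^k(\overline\Omega)$.

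Suppose that $O$ is not detecting. By Theorem 5 and a time translation, there is $\xi\in K$ with $h_\xi\not\equiv0$ and $h_\xi(\mathbf x_j)=0$ for all $j$. By analyticity, there are multi-indices $\beta_j$ and indices $i_j\in\{1,2\}$ such that
$$
\partial^{\beta_j}h_\xi(\mathbf x_j)=0,\qquad\partial_{i_j}\partial^{\beta_j}h_\xi(\mathbf x_j)\ne0\qquad(1\le j\le N). \tag{19}
$$

Fix these indices, and let $\mathcal Z\subset K\times\Omega^N$ be the set defined by (19). Take two points of $\mathcal Z$ close to a given one. By the mean value theorem, the difference of the $i_j$-th coordinates of their $j$-th nodes is bounded by a constant times the sum of $|\xi-\xi'|$ and the difference of the other coordinates of those nodes. So $\mathcal Z$ is locally a Lipschitz graph over a subset of $K\times\mathbb R^N$. By separability, $\dim_H\mathcal Z\le n+N$.

The non-detecting configurations lie in countably many projections of such sets. Their dimension is at most $n+N<2N$, so they have measure zero. ∎

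## 6. Construction of the determining form

Let $O\neq0$ be any detecting operator of finite rank. By Section 5, it remains to prove conclusions 1–4 for $O$.

Fix any closed ball $\mathcal B\subset E$ that contains $\mathcal A$ in its interior.

**Lemma 8.** *There are $\tau,C_0>0$ such that $U(\tau)\mathcal B\subset\mathcal B$ and, for all $\zeta,\zeta'\in\mathcal B$,*
$$
\|U(\tau)\zeta-U(\tau)\zeta'\|^2\le\frac1{16}\|\zeta-\zeta'\|^2+C_0^2\int_0^\tau|OU(t)\zeta-OU(t)\zeta'|^2dt. \tag{20}
$$

*Proof.* The inclusion holds for all large $\tau$ by (P1). Suppose that (20), with $\tau=C_0=n$, fails for infinitely many integers $n$. Then there are differences $d_n$ of solutions starting in $\mathcal B$ such that
$$\|d_n(0)\|<4\|d_n(n)\|,\qquad\int_0^n|Od_n|^2<n^{-2}\|d_n(n)\|^2 .$$

Let $t_n$ maximize $\|d_n\|$ on $[0,n]$. If $t_n$ is bounded along a subsequence, then (P2) gives
$$\max_{[0,n]}\|d_n\|\le C\|d_n(0)\|\le4C\|d_n(n)\|,$$
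and we replace $t_n$ by $n$. In either case we obtain a subsequence with
$$t_n\to\infty,\qquad\|d_n(n)\|\le\|d_n(t_n)\|,\qquad\max_{[0,t_n]}\|d_n\|\le C'\|d_n(t_n)\|.$$

Put $\delta_n=d_n(t_n+\cdot)/\|d_n(t_n)\|$. Then $\int_{-t_n}^0|O\delta_n|^2\le n^{-2}$. Lemma 3 gives a nontrivial secant with $O\delta=0$ for $t\le0$, a contradiction. ∎

### The lifting map

Put $\mathcal Y=L^2(0,\tau;Y)$ and $o(\zeta)=OU(\cdot)\zeta\in\mathcal Y$. The map $o$ is Lipschitz on $\mathcal B$ by (P2). Give $E\times\mathcal Y$ the Hilbert norm whose square is $\frac1{16}\|\zeta\|^2+C_0^2\|\phi\|_{\mathcal Y}^2$. Inequality (20) says that
$$(\zeta,o(\zeta))\longmapsto U(\tau)\zeta,\qquad\zeta\in\mathcal B,$$
is $1$-Lipschitz.

By Kirszbraun's theorem, a Lipschitz map from a subset of one Hilbert space to another extends to the whole space with the same constant. Compose such an extension with the nearest-point projection onto $\mathcal B$. This gives $G:E\times\mathcal Y\to\mathcal B$ with
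$$
G(\zeta,o(\zeta))=U(\tau)\zeta\quad(\zeta\in\mathcal B),\qquad
\|G(\zeta,\phi)-G(\zeta',\phi')\|\le\tfrac14\|\zeta-\zeta'\|+C_0\|\phi-\phi'\|_{\mathcal Y}.
$$
This construction uses only the finite-time solution map on a ball.

For $f\in X$, write $f^t=f(t+\cdot)|_{(0,\tau)}$. By the contraction principle, there is a unique $\hat z_f\in C_b(\mathbb R;\mathcal B)$ satisfying
$$\hat z_f(t+\tau)=G\big(\hat z_f(t),f^t\big)\qquad(t\in\mathbb R). \tag{21}$$
Iterating the Lipschitz bound gives
$$\|\hat z_f(t)-\hat z_{\tilde f}(t)\|\le C_0\sum_{j\ge1}4^{1-j}\,\|(f-\tilde f)^{t-j\tau}\|_{\mathcal Y}. \tag{22}$$

Define the residual
$$r_f(t)=\|f^{t-\tau}-o(\hat z_f(t-\tau))\|_{\mathcal Y}.$$
If $f=Oz$ for a complete trajectory $z$ in $\mathcal A$, then $z$ solves (21). So $\hat z_f=z$ and $r_f\equiv0$.

Conversely, suppose that $r_f\equiv0$. Then $\hat z_f(t+\tau)=U(\tau)\hat z_f(t)$. The formula
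$$z(j\tau+t)=U(t)\hat z_f(j\tau),\qquad j\in\mathbb Z,\quad0\le t\le\tau,$$
defines a bounded complete trajectory with $Oz=f$. We have shown that
$$r_f\equiv0\iff f=Oz\ \text{ for a complete trajectory }z\text{ in }\mathcal A. \tag{23}$$

To put the ODE in exactly the form used in [1], we build the residual into $W$. Choose a linear right inverse $\Lambda:Y\to E$ of $O$ and a unit vector $e_Y\in Y$. Set
$$W(f)(t)=\hat z_f(t)+\Lambda\big(f(t)-O\hat z_f(t)-r_f(t)\,e_Y\big).$$
By (22), $W$ is globally Lipschitz and depends only on past data. It commutes with translations by uniqueness in (21). It satisfies $W(Oz)=z$ for trajectories in $\mathcal A$. This proves conclusion 1. Moreover,
$$\|f-OW(f)\|_X=\sup_t r_f(t). \tag{24}$$

### The ODE

By (23) and (24), the zeros of the vector field in (2) are exactly the observed trajectories in $\mathcal A$; note that $Oz^*$ is one of them. Uniqueness of the trajectory follows from $W(Oz)=z$. This proves conclusion 3.

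The function $f\mapsto\|f-OW(f)\|_X$ is globally Lipschitz, so the vector field is Lipschitz on every ball. As in [10], the solution with initial value $f_0$ has the form
$$f(s)=Oz^*+\beta(s)(f_0-Oz^*),\qquad\beta(s)=\exp\Big(-\int_0^s\|f-OW(f)\|_X^2\Big).$$
The function $\beta$ is nonincreasing and takes values in $(0,1]$. So balls centred at $Oz^*$ are forward invariant, the solution is global, and it converges in $X$. By continuity, its limit is a zero of the vector field. This proves conclusion 2.

### Recovery of solutions

Any two solutions of (1) eventually stay in $\mathcal B$. By (20), their difference $d$ then satisfies
$$\|d(t+\tau)\|\le\tfrac14\|d(t)\|+C_0\|Od\|_{L^2(t,t+\tau)}.$$
If $Od(t)\to0$, taking upper limits gives $\|d(t)\|\to0$.

Finally, we use the standard cycled least-squares, or moving-horizon, scheme (cf. [20]). Let $z$ be an unknown solution with $z(0)\in\mathcal B$. Suppose we observe $f=Oz+\epsilon$, where $\epsilon\in L^2_{\rm loc}$ is a measurement error. Start from any $b_0\in\mathcal B$. Given $b_j$, choose $\zeta_j\in\mathcal B$ minimizing
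$$D_j(\zeta)^2=\tfrac1{16}\|\zeta-b_j\|^2+C_0^2\|o(\zeta)-f^{j\tau}\|_{\mathcal Y}^2,$$
and set $b_{j+1}=U(\tau)\zeta_j$.

A minimizer exists. Indeed, $\mathcal B$ is weakly compact in $E$. The map $o$ is weakly sequentially continuous on $\mathcal B$, by the compact embedding $E\subset H$, (P2) and dominated convergence.

By (20), the triangle inequality and minimality,
$$
\begin{aligned}
\|b_{j+1}-z((j+1)\tau)\|&\le D_j(\zeta_j)+D_j(z(j\tau))\le2D_j(z(j\tau))\\
&\le\tfrac12\|b_j-z(j\tau)\|+2C_0\|\epsilon^{j\tau}\|_{\mathcal Y}.
\end{aligned}
$$
Hence
$$\|b_j-z(j\tau)\|\le2^{-j}\|b_0-z(0)\|+4C_0\sup_{i\ge0}\|\epsilon^{i\tau}\|_{\mathcal Y}.$$
By (P2), the forecasts $U(t)b_j$, $0\le t\le\tau$, obey the same bound up to a constant factor. With exact data they converge exponentially to the true velocity and temperature in $H^2$. This proves conclusion 4 and completes the proof of Theorem 1. ∎
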